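\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

\title[$NK$-groups and Hochschild homology in large degrees]{On $NK$-groups and Hochschild homology of singular algebras in large degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a singular commutative algebra essentially of finite type over a field of characteristic zero has nonzero Hochschild homology and nonzero $NK$-groups in every sufficiently large degree. For each algebra essentially of finite type over such a field, Bass' question on $NK_n$ therefore has an affirmative answer for all large $n$. We also determine the finite-dimensional commutative $\Q$-algebras whose rational K-theory is eventually concentrated in odd degrees.
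\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebraic K-theory of a regular noetherian ring does not change when a polynomial variable is adjoined \cite{Qui73}. The groups
\[ NK_n(R)=\coker\big(K_n(R)\to K_n(R[t])\big) \]
are therefore invariants of the singularities of $R$. One calls $R$ \emph{$K_n$-regular} if $K_n(R)\to K_n(R[t_1,\dots,t_m])$ is an isomorphism for all $m$. In 1972, H. Bass asked whether one variable is enough to test this.

\begin{quest}[Bass \cite{Bas73}]\label{Bass}
If $NK_n(R)=0$, is $K_n(R)\to K_n(R[t_1,t_2])$ an isomorphism?
\end{quest}

For algebras essentially of finite type over a field $k$ of characteristic zero, G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel showed that the answer is yes if $k$ has infinite transcendence degree over $\Q$. For arbitrary $k$, they showed that $R$ is $K_n$-regular when both $NK_n(R)$ and $NK_{n-1}(R)$ vanish \cite{CHWW10}. Over number fields, the answer is no for $n=0$ \cite{CHWW11}.

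If $n>\dim R$, then $K_n$-regularity is equivalent to regularity. This is Vorst's conjecture, which in characteristic zero was proved in \cite{CHW08}. Much smaller values of $n$ suffice for toric varieties and finite quotient singularities \cite{HHW,SS}. In large degrees, then, Question \ref{Bass} asks whether a single group $NK_n(R)$ can vanish for a singular ring $R$.

By \cite{CHWW10}, this is governed by the corresponding question for Hochschild homology. The closest earlier result there is the following converse to the Hochschild--Kostant--Rosenberg theorem. See also \cite{BACH94} and \cite{AI00}.

\begin{thm}[Avramov--Vigu\'e-Poirrier \cite{AVP92}]\label{AVP}
Let $R$ be a commutative algebra of finite type over a field $k$. If $HH_i(R/k)=0=HH_j(R/k)$ for some positive even $i$ and some positive odd $j$, then $R$ is smooth.
\end{thm}

Thus the Hochschild homology of a singular algebra is nonzero in all degrees of one parity. The proof exhibits cycles that remain nonzero with coefficients in the residue field. These cycles all have the same parity, and the theorem allows infinitely many groups of the other parity to vanish. We rule this out in characteristic zero.

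\begin{thm}\label{main HH}
Let $R$ be essentially of finite type over a field $k$ of characteristic zero. If $R$ is not regular, then $HH_n(R/k)\neq 0$ for all sufficiently large $n$.
\end{thm}

\begin{thm}\label{main NK}
Let $R$ be essentially of finite type over a field of characteristic zero. There is an integer $n_0$ such that for every $n\ge n_0$ the following are equivalent:
\begin{enumerate}
\item $NK_n(R)=0$;
\item $R$ is $K_n$-regular;
\item $R$ is regular.
\end{enumerate}
In particular, Question \ref{Bass} has an affirmative answer for $R$ when $n\ge n_0$.
\end{thm}

This is a partial answer to Question \ref{Bass}. The integer $n_0$ depends on $R$ and we give no explicit bound for it, so finitely many degrees above $\dim R$ remain undecided for each $R$. We do not treat positive characteristic.

The classes of the missing parity are found by counting. We filter the Hochschild complex and find that in those degrees its homology surjects onto the kernel of a map $\bar S_{j+1}\to\bar S_j$ between modules of finite length. The cokernel of this map is large, because it detects the cycles used in Theorem \ref{AVP}. On the other hand, all of the modules $\bar S_j$ are presented by a single matrix over a Weyl algebra, and this forces consecutive ones to have nearly the same length. So the kernel is large as well.

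The same filtration gives a second application. The even K-groups of a finite chain ring vanish in large degrees, by a theorem of B. Antieau, A. Krause and T. Nikolaus \cite{AKN}. The analogous rational statement for truncated polynomial algebras over number fields is classical, and we prove its converse.

\begin{thm}\label{main even}
Let $A$ be a finite-dimensional commutative $\Q$-algebra. Then $K_{2i}(A)\otimes\Q=0$ for all sufficiently large $i$ if and only if $A$ is a principal ideal ring.
\end{thm}

Section \ref{section 2} recalls the comparison between $NK$-groups and Hochschild homology and sets up the filtration. Section \ref{section 3} contains the length estimate and the proofs of the three theorems.

\subsection{Notation and conventions}
All fields have characteristic zero. Rings are commutative, except for the Weyl algebra. We write $\ell(M)$ for the length of a module and $\LL_{A/k}$ for the cotangent complex. Complexes are graded homologically except in Section \ref{even section}, and $\Sym$ denotes the free graded-commutative algebra. When an integer $r\ge 1$ has been fixed, we put
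\[ v_j=\binom{j+r-1}{r-1}, \]
the number of monomials of degree $j$ in $r$ variables. The symbol $o(v_j)$ refers to the limit $j\to\infty$. Note that $v_{j+c}=v_j+o(v_j)$ for each fixed integer $c$.

\section{A filtration of the Hochschild complex}\label{section 2}

\subsection{The Hodge decomposition}
Let $A$ be a $k$-algebra, and represent $\LL_{A/k}$ by a complex $L$ of free $A$-modules in nonnegative degrees. By \cite{Qui70} (see also \cite[Ch.~3--4]{Lod98}), there is a decomposition
\begin{equation}\label{hodge}
HH_n(A/k)=\bigoplus_p HH_n^{(p)}(A/k),\qquad HH_n^{(p)}(A/k)\cong H_n\big(\Sym^p_A(L[1])\big),
\end{equation}
which commutes with localization. The link with K-theory is the following part of the main theorem of \cite{CHWW10}.

\begin{thm}[Corti\~nas--Haesemeyer--Walker--Weibel {\cite[Thm.~0.1]{CHWW10}}]\label{CHWW}
Let $R$ be a $\Q$-algebra. If $p<n$, then $HH_n^{(p)}(R/\Q)\otimes_{\Q}t\Q[t]$ is a direct summand of $NK_{n+1}(R)$.
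\end{thm}

\subsection{The two lowest homology groups in each weight}

\begin{defin}\label{def S}
Let $A$ be a $\Q$-algebra and let $L$ be a complex of free $A$-modules in nonnegative degrees. Suppose that $L_0$ has a basis $\theta_1,\dots,\theta_e$ with $e\ge1$. Put
\[ N=\coker(L_2\to L_1),\qquad S=\bigoplus_{j\ge 0}S_j=\Sym_A(N), \]
where $N$ is regarded as an ordinary module. Write the map $N\to L_0$ induced by the differential as $n\mapsto\sum_i\delta_i(n)\theta_i$. Let $D_i$ be the $A$-linear derivation of $S$ extending $\delta_i\colon N\to A$. The $D_i$ commute with one another and map $S_{j+1}$ to $S_j$. Define
\[ \bar S_j=S_j\Big/\sum_{i=2}^{e}D_iS_{j+1},\qquad M_j=S_j\Big/\sum_{i=1}^{e}D_iS_{j+1}. \]
Then $D_1$ induces a map $\bar D_1\colon\bar S_{j+1}\to\bar S_j$ with cokernel $M_j$.
\end{defin}

\begin{prop}\label{lowest}
For $j\ge 0$, there is an isomorphism
\[ H_{e+2j}\big(\Sym^{e+j}(L[1])\big)\cong M_j \]
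and a surjection
\[ H_{e+2j+1}\big(\Sym^{e+j}(L[1])\big)\longrightarrow\ker\big(\bar D_1\colon\bar S_{j+1}\to\bar S_j\big). \]
\end{prop}

\begin{proof}
Let $C=\Sym(L[1])$. Let $K=\Lambda(L_0)\otimes_A S$, with $L_0$ in degree $1$, with $N$ in degree $2$, and with differential $\sum_i\theta_iD_i$. The projection of $L$ onto the two-term complex $N\to L_0$ induces a surjection of differential graded algebras $C\to K$. Call its kernel $E$. All three complexes split according to the weight $p$, which is the number of factors.

Filter these complexes by the number of factors from $L_0$. This is a finite filtration. In weight $p$ and filtration $a$, where $0\le a\le e$, the associated graded of $C\to K$ is $\Lambda^a(L_0)[a]$ tensored with
\[ \Sym^{p-a}(L_{\ge1}[1])\longrightarrow S_{p-a}[2p-2a]. \]
The source of this map is zero below degree $2p-2a$, and the map is the projection onto its homology in that degree. Its kernel therefore has homology only in degrees greater than $2p-2a$. It follows that the weight $p$ part of $E$ has no homology in degrees $\le 2p-e$. Hence, in weight $p$, the map $H_n(C)\to H_n(K)$ is bijective for $n=2p-e$ and surjective for $n=2p-e+1$.

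Now take $p=e+j$. With suitable signs on the bases of the exterior powers, the weight $p$ part of $K$ ends with
\[ \Lambda^2(A^e)\otimes S_{j+2}\longrightarrow S_{j+1}^{\oplus e}\longrightarrow S_j\longrightarrow 0, \]
where $S_j$ is in degree $e+2j$. The second map sends $(h_i)$ to $\sum_iD_ih_i$, so its cokernel is $M_j$. The first map sends an alternating matrix $(h_{il})$ to $(\sum_lD_lh_{il})_i$. The first coordinate of a boundary thus lies in $\sum_{l\ge2}D_lS_{j+2}$, and $(h_i)\mapsto h_1$ induces a map from the middle homology to $\bar S_{j+1}$. An element $h_1$ is the first coordinate of a cycle exactly when $D_1h_1\in\sum_{i\ge2}D_iS_{j+1}$. So the image of this map is $\ker\bar D_1$.
\end{proof}

We apply this as follows. Let $(A,\m,\kappa)$ be a non-regular local ring essentially of finite type over $k$. Write $A=P/I$, where $(P,\mathfrak n)$ is a regular local ring essentially of finite type over $k$ and $0\ne I\subset\mathfrak n^2$. Let $e\ge1$ be the rank of the free module $\Omega_{P/k}$, and let $r\ge1$ be the minimal number of generators of $I$. The complex $\LL_{A/P}$ has $H_0=0$ and $H_1=I/I^2$. By the transitivity triangle for $k\to P\to A$, we may represent $\LL_{A/k}$ by a complex $L$ with
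\begin{equation}\label{model}
L_0=A\otimes_P\Omega_{P/k},\qquad N=I/I^2,
\end{equation}
such that $N\to L_0$ is given by $f\mapsto df$.

\begin{lem}\label{cokernel}
In this situation, $\dim_\kappa(M_j\otimes_A\kappa)=v_j$.
\end{lem}

\begin{proof}
Since $I\subset\mathfrak n^2$, each $\delta_i$ takes values in $\m$. Thus $D_i$ vanishes modulo $\m$, and $M_j\otimes\kappa=\Sym^j_\kappa(N\otimes\kappa)$. The vector space $N\otimes\kappa$ has dimension $r$.
\end{proof}

These are the classes of \cite{AVP92} and \cite{BACH94}. They show that $HH_{e+2j}(A/k)\neq0$ for all $j\ge0$. Our task is to do the same for the degrees $e+2j+1$ when $j$ is large.

\section{Non-vanishing in large degrees}\label{section 3}

\subsection{A uniform annihilator}\label{ann section}
Keep the notation of \eqref{model}, and assume in addition that $A_\p$ is regular for every prime $\p\ne\m$. We first choose the basis of $L_0$.

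\begin{lem}\label{generic}
There is a basis $\theta_1,\dots,\theta_e$ of $L_0$ such that the image of $\theta_1$ in $\Omega_{A/k}\otimes_A\kappa(\p)$ is nonzero for every prime $\p\neq\m$.
\end{lem}

\begin{proof}
Start with any basis $\eta_1,\dots,\eta_e$. Write $A=\mathcal O_{X,\xi}$, where $X$ is an affine scheme of finite type over $k$. Shrinking $X$, we may assume that the images of the $\eta_i$ extend to generators of $\Omega_{X/k}$. Let $U\subset X$ be the smooth locus, and let
\[ Z=\Big\{(u,t)\in U\times\mathbb A^e_k : \textstyle\sum_it_i\eta_i\text{ vanishes at }u\Big\}. \]
Over a component of $U$ of dimension $d$, the scheme $Z$ is a vector bundle of rank $e-d$. So $Z$ is empty or of pure dimension $e$. If $\bar Z$ is its closure in $X\times\mathbb A^e_k$, then $\bar Z\smallsetminus Z$ has dimension less than $e$. As $k$ is infinite, some nonzero $t\in k^e$ lies outside the image of $\bar Z\smallsetminus Z$ in $\mathbb A^e_k$.

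Put $\theta_1=\sum_it_i\eta_i$ and complete it to a basis. The zero locus of $\theta_1$ on $U$ is the fiber $Z_t=\bar Z_t$, which is closed in $X$. It does not contain $\xi$, because $\xi\notin U$, and so it contains no generization of $\xi$. Every prime $\p\neq\m$ is a generization of $\xi$ lying in $U$, which proves the claim.
\end{proof}

Fix such a basis.

\begin{prop}\label{annihilator}
There is an integer $b$ such that $\m^b\bar S_j=0$ for all $j\ge0$.
\end{prop}

\begin{proof}
It suffices to find, for each prime $\p\ne\m$, an element $a\notin\p$ that annihilates every $\bar S_j$. Since $A_\p$ is essentially smooth over $k$, the sequence
\[ 0\to N_\p\to(L_0)_\p\to\Omega_{A_\p/k}\to0 \]
is split exact. The rank $c$ of the free module $N_\p$ is positive, by Nakayama's lemma and because $I$ is a nonzero ideal in a domain. By Lemma \ref{generic}, $\theta_1$ does not lie in the subspace $N\otimes\kappa(\p)$ of $L_0\otimes\kappa(\p)$. Hence
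\[ (\delta_2,\dots,\delta_e)\colon N_\p\to A_\p^{e-1} \]
is split injective.

Choose a retraction and clear denominators. We obtain $n_2,\dots,n_e\in N$ and $a\notin\p$ with
\begin{equation}\label{retraction}
\sum_{i\ge2}\delta_i(n)\,n_i=an\quad\text{for all }n\in N.
\end{equation}
Taking traces on $N_\p$ shows that $\sum_{i\ge2}\delta_i(n_i)=ac$ in $A_\p$. After multiplying $a$ and all the $n_i$ by one element outside $\p$, we may assume that this equation holds in $A$.

By \eqref{retraction}, the derivation $\sum_{i\ge2}n_iD_i$ acts on $S_1$ by $a$, and therefore on $S_j$ by $ja$. For $h\in S_j$ we get
\[ \sum_{i\ge2}D_i(n_ih)=\sum_{i\ge2}\delta_i(n_i)h+\sum_{i\ge2}n_iD_ih=(c+j)\,ah. \]
The positive integer $c+j$ is invertible in $A$, so $a$ annihilates $\bar S_j$.
\end{proof}

\subsection{Matrices over the Weyl algebra}
Let $\kappa$ be a field and let $W=\kappa\langle y_1,\dots,y_r,\partial_1,\dots,\partial_r\rangle$ be the Weyl algebra, graded by $|y_i|=1$ and $|\partial_i|=-1$. It acts on $\kappa[y_1,\dots,y_r]=\bigoplus_jV_j$, where $\dim V_j=v_j$. We need a graded version of the familiar principle that ranks over an Ore domain can be approximated by ranks of finite matrices; compare \cite{Ele03}. We need it in each large degree separately, and not only on average.

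\begin{lem}\label{one operator}
Let $u\in W$ be nonzero and homogeneous of degree $d$. Then the kernel and the cokernel of $u\colon V_j\to V_{j+d}$ have dimension $o(v_j)$.
\end{lem}

\begin{proof}
Since $v_{j+d}-v_j=o(v_j)$, it is enough to treat the kernel. There are polynomials $q_\gamma$ in $r$ variables, indexed by finitely many $\gamma\in\mathbb Z^r$, such that
\[ u(y^\alpha)=\sum_\gamma q_\gamma(\alpha)\,y^{\alpha+\gamma}\quad\text{for all }\alpha\in\mathbb N^r. \]
They are not all zero, because $W$ acts faithfully. Let $\gamma$ be the lexicographically largest index with $q_\gamma\neq0$, and put $q=q_\gamma$. If $h$ has lexicographic leading term $y^\alpha$, then the coefficient of $y^{\alpha+\gamma}$ in $u(h)$ is $q(\alpha)$. The dimension of a space of polynomials equals the number of leading monomials of its nonzero elements. Thus
\[ \dim\ker(u|V_j)\le\#\{\alpha\in\mathbb N^r:|\alpha|=j,\ q(\alpha)=0\}. \]
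For all but finitely many $j$, the polynomial $q$ is not divisible by $\alpha_1+\dots+\alpha_r-j$. For these $j$, substituting $\alpha_r=j-\alpha_1-\dots-\alpha_{r-1}$ gives a nonzero polynomial in $r-1$ variables. If $r=1$, it has no zeros. If $r\geq 2$, it has at most $(\deg q)(j+1)^{r-2}$ zeros in $\{0,\dots,j\}^{r-1}$. In both cases the count is $o(v_j)$.
\end{proof}

\begin{prop}\label{matrix}
Let $U=(u_{st})$ be a finite matrix over $W$, and suppose there are integers $m_s$ and $n_t$ such that $u_{st}$ is homogeneous of degree $m_s-n_t$. Then there is an integer $\rho$ such that the maps
\[ U_j\colon\bigoplus_tV_{j+n_t}\longrightarrow\bigoplus_sV_{j+m_s} \]
satisfy $\rank U_j=\rho\, v_j+o(v_j)$.
\end{prop}

\begin{proof}
Consider row and column operations that preserve the homogeneity condition, after adjusting the $m_s$ and $n_t$. Adding a left multiple of one row to another, or a right multiple of one column to another, does not change $\rank U_j$. Multiplying a row on the left, or a column on the right, by a nonzero homogeneous element changes $\rank U_j$ by $o(v_j)$, by Lemma \ref{one operator}.

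The ring $W$ is a noetherian domain, so it satisfies both Ore conditions \cite[Ch.~1--2]{MR01}. Passing to homogeneous components, any two nonzero homogeneous elements have a nonzero homogeneous common left multiple, and likewise on the right. So a nonzero entry of $U$ can be used to clear its column and then its row by the operations above. By induction, we reduce to a matrix with at most one nonzero entry in each row and each column. If there are $\rho$ such entries, Lemma \ref{one operator} gives the formula.
\end{proof}

\begin{cor}\label{lengths}
In the situation of Section \ref{ann section}, $\ell(\bar S_{j+1})-\ell(\bar S_j)=o(v_j)$.
\end{cor}

\begin{proof}
Let $f_1,\dots,f_r$ generate $I$. Then $S=A[y_1,\dots,y_r]/(\lambda_1,\dots,\lambda_s)$, where $y_l$ is the class of $f_l$ and the $\lambda_t$ are linear forms generating the relations of $N$. The derivation $D_i$ is induced by $\sum_l\delta_i(f_l)\partial_l$.

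Let $\bar A=A/\m^b$, with $b$ as in Proposition \ref{annihilator}. By Cohen's structure theorem, $\bar A$ is a finite-dimensional algebra over a copy of its residue field $\kappa$. Since $\bar S_j=\bar S_j\otimes_A\bar A$, there is a presentation
\[ (\bar A\otimes_\kappa V_{j+1})^{\oplus(e-1)}\oplus(\bar A\otimes_\kappa V_{j-1})^{\oplus s}\xrightarrow{(D_2,\dots,D_e,\lambda_1,\dots,\lambda_s)}\bar A\otimes_\kappa V_j\longrightarrow\bar S_j\longrightarrow0. \]
In a $\kappa$-basis of $\bar A$, the first map is given by a matrix over $W$ that does not depend on $j$. Its entries have degree $-1$ in the first group of columns and degree $1$ in the second. By Proposition \ref{matrix},
\[ \ell(\bar S_j)=(\dim_\kappa\bar A-\rho)\,v_j+o(v_j), \]
and the claim follows.
\end{proof}

\subsection{Hochschild homology and $NK$-groups}
We prove Theorem \ref{main HH} in a form that keeps track of the Hodge weight.

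\begin{thm}\label{weighted}
Let $R$ be essentially of finite type over $k$. Let $\xi$ be minimal among the primes at which $R$ is not regular, and put $A=R_\xi$. For every sufficiently large $n$, there is an integer $p<n$ with $HH^{(p)}_n(A/k)\neq0$. In particular, $HH_n(R/k)\ne0$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
The ring $A$ satisfies the assumptions of Section \ref{ann section}. By \eqref{hodge}, Proposition \ref{lowest} and Lemma \ref{cokernel},
\[ HH^{(e+j)}_{e+2j}(A/k)\cong M_j\neq0\quad\text{for all }j\ge0. \]
For the other parity, consider the exact sequence
\[ 0\longrightarrow\ker\bar D_1\longrightarrow\bar S_{j+1}\longrightarrow\bar S_j\longrightarrow M_j\longrightarrow0. \]
Its terms have finite length by Proposition \ref{annihilator}. Corollary \ref{lengths} and Lemma \ref{cokernel} give
\begin{equation}\label{count}
\ell(\ker\bar D_1)=\ell(\bar S_{j+1})-\ell(\bar S_j)+\ell(M_j)\ge v_j+o(v_j).
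\end{equation}
This is positive for all large $j$. By Proposition \ref{lowest}, $HH^{(e+j)}_{e+2j+1}(A/k)$ is then nonzero. In both cases the weight $e+j$ is smaller than the degree once $j\ge1$. The last assertion holds because $HH_n(R/k)_\xi\cong HH_n(A/k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main NK}]
For every $n$, (3) implies (2) by \cite{Qui73}, and (2) implies (1) by definition. Suppose that $R$ is not regular. We must show that $NK_n(R)\neq0$ for all large $n$.

Let $k$ be the ground field. The ring $R$ is a localization of $R_0\otimes_{k_0}k$, where $k_0\subset k$ is finitely generated over $\Q$ and $R_0$ is of finite type over $k_0$. The map $R_0\to R$ is flat with regular fibers. So a prime at which $R$ is not regular contracts to a prime at which $R_0$ is not regular. Choose a minimal non-regular prime $\xi$ of $R_0$ contained in this contraction. By going down, $\xi$ is also the contraction of a prime of $R$.

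Since $R_0$ is essentially of finite type over $\Q$, we can apply Theorem \ref{weighted} with ground field $\Q$. A flat local homomorphism is faithfully flat, so for every large $n$ there is a $p<n$ with
\[ R\otimes_{R_0}HH^{(p)}_n(R_0/\Q)\neq0. \]
The complex $\LL_{R/R_0}\simeq R\otimes_k\Omega_{k/k_0}$ is a free module in degree $0$. Hence the transitivity triangle for $\Q\to R_0\to R$ splits, and $R\otimes_{R_0}\LL_{R_0/\Q}$ is a summand of $\LL_{R/\Q}$. By \eqref{hodge} and flatness, the displayed module is a summand of $HH_n^{(p)}(R/\Q)$. Theorem \ref{CHWW} now shows that $NK_{n+1}(R)\neq0$.
\end{proof}

\subsection{Even K-groups of artinian algebras}\label{even section}

\begin{proof}[Proof of Theorem \ref{main even}]
We may assume that $A$ is local. It is then an augmented algebra over its residue field $k$, which is a number field. By Borel \cite{Bor74}, $K_{2i}(k)\otimes\Q=0$ for $i>0$. By Goodwillie \cite{Goo86}, $K_n(A,\m)\otimes\Q\cong HC_{n-1}(A,\m)$. Cyclic homology may be computed over $k$, since $k/\Q$ is \'etale, and $HC_*(k)$ vanishes in odd degrees. Therefore
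\[ K_{2i}(A)\otimes\Q\cong HC_{2i-1}(A/k)\quad\text{for }i>0. \]
If $A$ is a principal ideal ring, then $A\cong k[x]/(x^m)$ and these groups vanish \cite[\S5.4]{Lod98}.

Otherwise, write $A=k[x_1,\dots,x_e]/I$ with $I\subset(x_1,\dots,x_e)^2$ and $e\ge2$. At the origin, $I$ needs $r\ge e\ge 2$ generators, so $v_j\to\infty$. Choose a resolution of $A$ by a free graded-commutative differential graded algebra over $k[x_1,\dots,x_e]$, with finitely many generators in each positive degree. Let $\Omega$ be its de Rham algebra over $k$ with the total differential. Grade it cohomologically, by form degree minus internal degree, and let $F^p\subset\Omega$ consist of the forms of degree at least $p$. By \cite{BVP88} (see also \cite[\S5.4]{Lod98}), $H^i(\Omega/F^p)$ is a summand of $HC_{2p-2-i}(A/k)$. It suffices to find an odd $i$ such that $H^i(\Omega/F^p)\neq0$ for infinitely many $p$.

If $e$ is even, put $\Omega'=\Omega$ and $t=e$. If $e$ is odd, put $\Omega'=\Omega/(dx_e)$ and $t=e-1$. In either case $t$ is even and positive. The complex $\Omega'$ lies in degrees $\le t$. Its degree $t$ part is $k[x,y]\,dx_1\cdots dx_t$, where the $y$'s are the differentials of the generators of internal degree one.

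We claim that every element of degree $t$ is a coboundary. Let $g\in k[x,y]$ be homogeneous in $y$, and choose $G$ of the same $y$-degree with $\partial G/\partial x_1=g$. The total differential of $G\,dx_2\cdots dx_t$ is $g\,dx_1\cdots dx_t$ plus terms of smaller $y$-degree. The claim follows by induction on the $y$-degree. Hence $H^t(\Omega'/F^{p+1})=0$, and the connecting map
\[ H^{t-1}(\Omega'/F^p)\longrightarrow H^t(\gr_F^p\Omega') \]
is surjective.

Let $L$ be the model of $\LL_{A/k}$ given by the resolution, and let $L'$ be $L$ or $L/A\,dx_e$ according as $e$ is even or odd. Then $H^i(\gr^p_F\Omega')\cong H_{2p-i}(\Sym^p(L'[1]))$, and these spaces are finite-dimensional. The module $L'_0$ has rank $t$. Proposition \ref{lowest} and the proof of Lemma \ref{cokernel}, applied to $L'$, give $\dim H^t(\gr_F^p\Omega')\ge v_{p-t}$ for $p\geq t$. So the finite numbers
\[ h_p=\dim H^{t-1}(\Omega'/F^p) \]
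tend to infinity. If $e$ is even, this finishes the proof.

If $e$ is odd, use the short exact sequence of complexes
\[ 0\longrightarrow dx_e\wedge(\Omega'/F^{p-1})\longrightarrow\Omega/F^p\longrightarrow\Omega'/F^p\longrightarrow0. \]
It yields an exact sequence
\[ H^{t-1}(\Omega/F^p)\longrightarrow H^{t-1}(\Omega'/F^p)\longrightarrow H^{t-1}(\Omega'/F^{p-1}). \]
Since $h_p>h_{p-1}$ for infinitely many $p$, the first group is nonzero for infinitely many $p$.
\end{proof}

\begin{rem}
In the proof of Theorem \ref{main HH}, the restriction to large degrees enters only through Corollary \ref{lengths}. It can be dropped when the conormal module $N$ of $A=R_\xi$ has a free summand $Ay$, for instance when $A$ is a complete intersection. In that case $S=\Sym(N/Ay)[y]$, and $\partial/\partial y$ is surjective and commutes with the $D_i$. Thus $\ell(\bar S_{j+1})\ge\ell(\bar S_j)$, and the left side of \eqref{count} is positive for every $j\ge0$. Since $\Omega^n_{A/k}\neq0$ for $n\le e$, it follows that $HH_n(R/k)\ne0$ for all $n\geq0$. We do not know whether this holds for every singular $R$.
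\end{rem}

\end{document}
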